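\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\lo}{\underline{\theta}}
\newcommand{\hi}{\bar{\theta}}
\newcommand{\caw}{c^{\mathrm{aw}}}

\title{Consecutive-Working Menus: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal uses nonnegative rewards to buy work from an agent whose costs are
private and i.i.d. \citet{liu2025} proved that, if costs are not too dispersed,
the optimal mechanism either lets the agent pick a starting date and keeps him
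working from then on, or has him work throughout. We give a short and elementary
proof. From any implementable mechanism we select one sequence of reports on
which the agent does not work. The cutoffs along that sequence define a menu of
starting dates that concedes no more rent and loses no more surplus. What remains
is to minimize an explicit function of $N$ numbers, one for each period. The same
function yields the threshold between the two regimes.
\end{abstract}

\section{Introduction}\label{sec:intro}

A clinic would like a nurse to cover an extra shift on each of the next $N$
evenings. It sees whether he turns up, but only he knows how inconvenient a given
evening is. It can promise bonuses and cannot impose fines. How should the bonus
depend on his attendance record?

\citet{liu2025} gives a sharp answer. Under a condition on the cost distribution,
the clinic should pay only for an unbroken run of shifts that lasts through the
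final evening. Moreover, either the run may begin on any evening, or it must
begin on the first. Liu's proof describes the payments that implement an
arbitrary action rule, reduces the problem to a tree of $2^N-1$ cutoffs, and
locates a binding participation constraint in that tree. Yet the answer has only
$N$ parameters. Can they be reached directly?

We show that they can be read off a single history of any mechanism. This gives a
self-contained proof of the full theorem, including existence, the dichotomy, the
payment formula, and the necessity of the stated form.

\subsection{Discussion of intuition}

Take two periods, costs uniform on $[1,2]$, and a value of work equal to $2$. A
wage of $1.5$ per period gives the agent an expected rent of $1/8$ in each period
and gives the principal $1/2$ in total. Now offer instead $3.125$ for working in
both periods, $1.5$ for working in the second only, and nothing otherwise. An
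agent who has not yet worked still uses the cutoff $1.5$, and his total rent is
still $1/4$. But once he has worked he never stops. The added surplus goes to the
principal, whose payoff rises to $9/16$.

The same replacement works for every mechanism. Follow an agent who keeps
declining to work. Each opportunity he is offered has an option value. Since he
cannot be charged, his rent is at least the sum of these option values. A menu of
starting dates with the same cutoffs concedes exactly that sum and wastes no
surplus after the start. The one complication is that later offers may depend on
which cost he announced when he declined. All such announcements are equally good
for him, so we are free to follow one after which the delay is no more costly
than average.

\subsection{Overview of the main results}

Theorem~\ref{thm:main} is Theorem~1 of \citet{liu2025}. The heart of our proof is
Proposition~\ref{prop:bound}, which makes the replacement above precise.
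Theorem~\ref{thm:threshold} is Liu's Theorem~2, the threshold in the value of
work, together with a bound on the threshold that does not depend on $N$.
Proposition~\ref{prop:all}, which neither theorem needs, describes the optimal
mechanisms outside the class to which Liu restricts attention. We do not revisit
Liu's results on general distributions or on stochastic mechanisms.

Sections~\ref{sec:model} and~\ref{sec:main} state the problem and the theorem.
Section~\ref{sec:solve} gives the three steps of the argument,
Section~\ref{sec:properties} draws further consequences, and
Section~\ref{sec:conclusion} concludes. The Appendix contains complete proofs.

\subsection{Related literature}

The closest work is \citet{liu2025}, which contains the only earlier proof we
know of. The model, the mechanisms and both theorems are due to that paper. Its
proof of the main theorem passes through five lemmas and four propositions. These
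use the envelope theorem of \citet{milgrom2002}, backloading, revenue equivalence
with an infimum over all histories, a dynamic program, and two perturbations of
an optimal mechanism. A backward induction over the tree of cutoffs completes the
argument. In contrast, we prove one inequality for all mechanisms and exhibit a
mechanism that attains it. We never optimize over the tree or ask which
constraint binds, and existence of an optimum is a conclusion rather than a
prerequisite.

We keep three ideas from that paper. The first is that withheld pay secures later
work, as in our Lemma~\ref{lem:attain}; this logic goes back at least to
\citet{lazear1981}. The second is the bound on rent along the all-shirking
history, which Liu obtains after the reduction to the tree and uses for a
comparison with always working (proof of Lemma~4 there). The third is that a
little work always pays for its rent (Lemma~5 there). Our contribution is to
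apply the rent bound to an unreduced mechanism, and to pair it with a bound on
surplus along the same history. That pairing makes the reduction unnecessary.

Our accounting also draws on the promised-utility approach of \citet{spear1987}
and \citet{thomas1990}. Lemma~\ref{lem:step} is the taxation principle
\citep{rochet1985} for a binary action. It is a form of the balance updates in
\citet{liu2025} and, for dynamic selling, in \citet{mirrokni2016} and
\citet{ashlagi2023}. That literature chooses among continuations that the agent
values equally in order to obtain a state variable, whereas we make such a choice
along one history only. Finally, as Liu notes, rent that is paid once and is
followed by efficient trade also appears in the holdup model of
\citet{board2011}. No result from any of these papers is used in our proofs.

\section{Model}\label{sec:model}

A principal (she) and an agent (he) meet in periods $t=1,\dots,N$. In period $t$
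the agent privately learns his cost of working, $\theta_t$. Costs are independent
draws from a distribution $F$ on $\Theta=[\lo,\hi]$, where
$0\le\lo<\hi<\infty$. The distribution has mean $\mu$ and a density $f$ that is
continuous and strictly positive on $\Theta$. Work is observable, and each period
of it is worth $\alpha\ge\hi$ to the principal. Write
$h_t=(\theta_1,\dots,\theta_t)$, and let $h_0$ be the empty history.

The principal commits to a mechanism, which consists of Borel functions
$x_t:\Theta^t\to\{0,1\}$ and $p_t:\Theta^t\to\mathbb R$ of the reported costs.
Here $x_t=1$ means work, $x_t=0$ means shirk, and $p_t$ is paid to the agent. An
agent who disobeys is dismissed without further pay. Under truthful reporting,
the payoffs of the agent and the principal are
\[
U=E\sum_{t=1}^N(p_t-\theta_tx_t),\qquad V=E\sum_{t=1}^N(\alpha x_t-p_t).
\]
We call $U$ the agent's rent.

\subsection{Principal's optimization problem}

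Let $U(h_t)$ be the agent's expected payoff from the periods after $t$ if he has
reported $h_t$ and is truthful from then on. Thus $U(h_0)=U$ and
$U(h_N)=0$.\footnote{We take these payoffs to be finite. If one were $+\infty$,
incentive compatibility would carry the infinite value back to $h_0$, giving
$V=-\infty$.} After $h_{t-1}$, an agent with cost $\theta$ who reports
$\hat\theta$ obtains
\[
u_t(h_{t-1},\theta,\hat\theta)
=p_t(h_{t-1},\hat\theta)+U(h_{t-1},\hat\theta)-\theta\,x_t(h_{t-1},\hat\theta).
\]

\begin{definition}
A mechanism is implementable if, for all $t$, $h_{t-1}$, $\theta$ and
$\hat\theta$,
\begin{align}
u_t(h_{t-1},\theta,\theta)&\ge u_t(h_{t-1},\theta,\hat\theta),\tag{IC}\\
u_t(h_{t-1},\theta,\theta)&\ge0,\tag{IR}\\
p_t(h_{t-1},\theta)&\ge0.\tag{LL}
\end{align}
It is optimal if it maximizes $V$ among implementable mechanisms.
\end{definition}

\section{Main Result}\label{sec:main}

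For $z\in\Theta$, let
\[
A(z)=E(z-\theta)^+=\int_{\lo}^{z}F(\theta)\,d\theta
\]
be the value of an option to work once at wage $z$. The two mechanisms in the
theorem belong to one family.

\begin{definition}\label{def:menu}
For $c=(c_1,\dots,c_N)\in\Theta^N$, the mechanism $M(c)$ has the agent start in
the first period $s$ with $\theta_s\le c_s$. He shirks before $s$ and works in
all of $s,\dots,N$. His only payment comes in period $N$ and equals
\begin{equation}\label{eq:pay}
P_s=c_s+\sum_{i=s+1}^NA(c_i)+(N-s)\mu,
\end{equation}
or zero if he never starts.
\begin{enumerate}[(i)]
\item If $c\in(\lo,\hi)^N$, then $M(c)$ is a consecutive-working menu.
\item If $c=\caw\equiv(\hi,\lo,\dots,\lo)$, then $M(c)$ is the always-working
mechanism. It prescribes work in every period and pays $\hi+(N-1)\mu$.
\end{enumerate}
\end{definition}

These are the mechanisms of Definitions~2 and~3 in \citet{liu2025}. Rescheduling
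payments, or changing a mechanism on a null set, can preserve optimality, so a
statement about \emph{the} optimal mechanism needs a convention. We use Liu's.
Call a mechanism \emph{standard} if it pays only in period $N$ and prescribes
work in period $t$ exactly when $\theta_t$ is at most a cutoff in $\Theta$ that
depends only on $(x_1,\dots,x_{t-1})$.

\begin{assumption}\label{ass}
$\lo+\mu\ge\hi$.
\end{assumption}

\begin{theorem}[\citealp{liu2025}]\label{thm:main}
Let Assumption~\ref{ass} hold. Then a consecutive-working menu or the
always-working mechanism is optimal among all implementable mechanisms. Moreover,
every standard mechanism that is optimal has one of these two forms.
\end{theorem}

Section~\ref{sec:all} shows what happens when the convention is dropped.

\section{Solving the Dynamic Design Problem}\label{sec:solve}

We bound the principal's payoff by a function of $N$ cutoffs, optimize the bound,
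and check that it is attained.

It helps to count losses. Shirking in period $t$ destroys surplus
$\alpha-\theta_t\ge0$. Let $\tau$ be the first working period, with $\tau=N+1$ if
there is none. The losses from waiting to start and from later interruptions are
\[
W=E\sum_{t<\tau}(\alpha-\theta_t),\qquad
D=E\sum_{t>\tau}(\alpha-\theta_t)(1-x_t)\ge0.
\]
Since $U+V=E\sum_t(\alpha-\theta_t)x_t$, we have
\begin{equation}\label{eq:V}
V=N(\alpha-\mu)-(U+W+D).
\end{equation}
The principal therefore minimizes $U+W+D$.

\subsection{Bound the payoff along one history}

\begin{lemma}\label{lem:step}
In an implementable mechanism, each history $h_{t-1}$ has a cutoff
$\gamma=\gamma(h_{t-1})\in\Theta$ such that costs below $\gamma$ work and costs
above $\gamma$ shirk. Moreover, $U(h_{t-1})\ge A(\gamma)$ and, for every report
$\theta_t$,
\begin{equation}\label{eq:step}
p_t(h_t)+U(h_t)=U(h_{t-1})-A(\gamma)+\gamma\,x_t(h_t).
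\end{equation}
\end{lemma}

In particular, each period of shirking lowers the agent's continuation payoff by
at least $A(\gamma)$. For $c\in\Theta^N$, put $R_{N+1}(c)=W_{N+1}(c)=0$ and
\begin{equation}\label{eq:rec}
R_t(c)=A(c_t)+R_{t+1}(c),\qquad
W_t(c)=\int_{c_t}^{\hi}\bigl[\alpha-\theta+W_{t+1}(c)\bigr]\,dF(\theta).
\end{equation}
These nonnegative numbers will turn out to be the rent and the waiting loss under
$M(c)$ of an agent who enters period $t$ without having worked. Define
\[
J(c)=R_1(c)+W_1(c).
\]

\begin{proposition}[One-History Bound]\label{prop:bound}
For every implementable mechanism there is a vector $c\in\Theta^N$ with
$U\ge R_1(c)$ and $W\ge W_1(c)$. If the mechanism is standard, $c$ can be chosen
so that the agent starts exactly when he would under $M(c)$.
\end{proposition}

\subsection{Optimize the bound}

By Proposition~\ref{prop:bound}, no implementable mechanism brings $U+W+D$ below
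the infimum of $J$. Minimizing $J$ involves no incentive or participation
constraints.

\begin{lemma}\label{lem:min}
The function $J$ attains its minimum on $\Theta^N$. Every minimizer either equals
$\caw$ or lies in $(\lo,\hi)^N$.
\end{lemma}

A single cutoff equal to $\hi$ already costs as much rent as the entire
always-working mechanism. At the other end, raising a cutoff from $\lo$ saves
surplus to first order and costs rent only to second order.

\subsection{Attain the bound}

\begin{lemma}\label{lem:attain}
Under Assumption~\ref{ass}, $M(c)$ is implementable for every $c\in\Theta^N$, and
it has $U=R_1(c)$, $W=W_1(c)$ and $D=0$.
\end{lemma}

Hence $M(c)$ is optimal whenever $c$ minimizes $J$, and Lemma~\ref{lem:min} gives
its form. The second assertion of Theorem~\ref{thm:main} is the case of equality
in the bound. Assumption~\ref{ass} enters only in Lemma~\ref{lem:attain}, where
it keeps an agent who has started from quitting.

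\section{Properties of the Optimal Mechanism}\label{sec:properties}

\subsection{Comparative statics}

A higher value of work makes waiting more costly and leaves rents unchanged. The
always-working mechanism involves no waiting, so once it is optimal it remains
so.

\begin{theorem}\label{thm:threshold}
Let Assumption~\ref{ass} hold. There is a threshold $\hat\alpha$ with
\[
\hi\le\hat\alpha\le\Gamma\equiv\max_{z\in\Theta}\Bigl(z+\frac{F(z)}{f(z)}\Bigr)
\]
such that the always-working mechanism is optimal if and only if
$\alpha\ge\hat\alpha$. For $\hi\le\alpha<\hat\alpha$, some consecutive-working
menu is optimal.
\end{theorem}

The existence of the threshold is due to \citet{liu2025}, whose argument gives
the bound $(N-1)\hi+\Gamma$.

\subsection{Optimal mechanisms in general}\label{sec:all}

Restricting the second half of Theorem~\ref{thm:main} to standard mechanisms
conceals no other kind of optimum.

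\begin{proposition}\label{prop:all}
Let Assumption~\ref{ass} hold, and let $M$ be any optimal mechanism. For almost
every $h_N$ there is a minimizer $c$ of $J$, with $c_1=\gamma(h_0)$, such that
$M$ and $M(c)$ give the same actions and the same total payment at $h_N$.
\end{proposition}

By Lemma~\ref{lem:min}, either $M$ almost surely has the always-working outcome,
or it almost surely has the outcome of an optimal consecutive-working menu. If
$J$ has only one minimizer, the optimal mechanism is unique up to null sets and
the timing of payments.

\section{Conclusion}\label{sec:conclusion}

The optimality of consecutive work rests on two facts. Under limited liability,
the principal must pay for every option she offers to an agent who has not yet
worked. Under Assumption~\ref{ass}, she need concede no further rent once he has
worked. The first fact bounds her payoff using one history, and the second shows
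that a menu of starting dates meets the bound. The argument relies on
deterministic recommendations, which give each period a single cutoff. Some such
restriction is needed, since \citet{liu2025} shows that randomization can do
better.

\begin{appendices}

\section{Proof of Results}

\subsection{Proof of Lemma \ref{lem:step}}

\begin{proof}
Fix $h_{t-1}$, and call $p_t(h_t)+U(h_t)$ the reward for the report $\theta_t$.
By (IC), reports that lead to the same action have the same reward. So the reward
can be written as $b+\gamma x_t(h_t)$, where we choose $\gamma=\hi$ if all
reports lead to work and $\gamma=\lo$ if none does. If both actions occur, (IC)
says that working types have $\theta\le\gamma$ and shirking types have
$\theta\ge\gamma$, so again $\gamma\in\Theta$. In every case, type $\theta$
obtains $b+(\gamma-\theta)^+$. Taking expectations gives
$U(h_{t-1})=b+A(\gamma)$, and hence \eqref{eq:step}. Finally, (IR) for type $\hi$
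gives $b\ge0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bound}}

\begin{proof}
Let $W(h_{t-1})$ be the expected surplus destroyed from period $t$ until the
agent next works. Then $W(h_0)=W$, $W(h_N)=0$, and
\[
W(h_{t-1})=\int_{\gamma(h_{t-1})}^{\hi}
\bigl[\alpha-\theta+W(h_{t-1},\theta)\bigr]\,dF(\theta).
\]
We build a path of reports, beginning at $h_0$. Having reached $h_{t-1}$ with
$t\le N$, set $c_t=\gamma(h_{t-1})$. If $c_t=\hi$, end the path there and set
$c_i=\lo$ for all $i>t$. Otherwise, since a function cannot everywhere exceed its
mean, we can choose a report $\theta_t>c_t$ with
\begin{equation}\label{eq:select}
W(h_{t-1},\theta_t)\le E\bigl[W(h_{t-1},\theta)\mid\theta>c_t\bigr].
\end{equation}
This report leads to shirking. So \eqref{eq:step} with (LL), and
\eqref{eq:select}, give respectively
\begin{equation}\label{eq:ineq}
U(h_{t-1})\ge A(c_t)+U(h_t),\qquad
W(h_{t-1})\ge\int_{c_t}^{\hi}\bigl[\alpha-\theta+W(h_t)\bigr]\,dF(\theta).
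\end{equation}

We claim that $U(h_{t-1})\ge R_t(c)$ and $W(h_{t-1})\ge W_t(c)$ all along the
path. If the path ends at $h_N$, all four quantities vanish there. If it ends at
$h_{t-1}$ with $c_t=\hi$, then $W_t(c)=0$, and $R_t(c)=A(\hi)\le U(h_{t-1})$ by
Lemma~\ref{lem:step}. Comparing \eqref{eq:ineq} with \eqref{eq:rec} now carries
the claim back to $h_0$, where it reads $U\ge R_1(c)$ and $W\ge W_1(c)$.

In a standard mechanism, all histories of length $t-1$ with no work share one
cutoff, and by construction that cutoff is $c_t$. So the agent starts in the
first period with $\theta_t\le c_t$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:min}}

\begin{proof}
The function $J$ is continuous on the compact set $\Theta^N$, so it has a
minimizer. Let $c$ be any minimizer. If $c_m=\hi$ for some $m$, then
\[
A(\hi)=J(\caw)\ge J(c)\ge
A(\hi)+\sum_{t\ne m}A(c_t)+\int_{c_1}^{\hi}(\alpha-\theta)\,dF(\theta).
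\]
The sum and the integral must vanish. Thus $c_t=\lo$ for all $t\ne m$, and
$c_1=\hi$. This forces $m=1$ and $c=\caw$.

Otherwise $c_t<\hi$ for all $t$. In \eqref{eq:rec}, $W_i$ is affine in $W_{i+1}$
with slope $1-F(c_i)$, so
\begin{equation}\label{eq:deriv}
\frac{\partial J}{\partial c_t}
=F(c_t)-f(c_t)\bigl[\alpha-c_t+W_{t+1}(c)\bigr]\prod_{i<t}\bigl(1-F(c_i)\bigr).
\end{equation}
This is strictly negative at $c_t=\lo$. Hence $c_t>\lo$ for all $t$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:attain}}

\begin{proof}
The payments \eqref{eq:pay} are nonnegative. After a start in period $s$, reports
have no effect, so (IC) holds. In each period $t>s$ the agent's payoff is
\[
P_s-\theta_t-(N-t)\mu\ \ge\ c_s+(t-s)\mu-\theta_t\ \ge\ \lo+\mu-\hi\ \ge\ 0,
\]
so (IR) holds too.

We show by backward induction that an agent who enters period $t$ without having
worked expects $R_t(c)$. This is clear for $t=N+1$. In period $t\le N$, waiting
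yields $R_{t+1}(c)$, while starting yields
$P_t-\theta_t-(N-t)\mu=R_{t+1}(c)+c_t-\theta_t$. So truthful reporting is optimal
and yields $R_{t+1}(c)+(c_t-\theta_t)^+\ge0$, whose mean is $R_t(c)$. This
verifies the remaining constraints and gives $U=R_1(c)$. The equalities
$W=W_1(c)$ and $D=0$ are immediate from the action rule.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
For any implementable mechanism, the vector $c$ of Proposition~\ref{prop:bound}
satisfies
\[
U+W+D\ \ge\ J(c)\ \ge\ \min J.
\]
If $c^*$ minimizes $J$, then $M(c^*)$ is implementable and has $U+W+D=\min J$ by
Lemma~\ref{lem:attain}. It is therefore optimal by \eqref{eq:V}, and it has one
of the two forms by Lemma~\ref{lem:min}.

It follows that equality holds throughout for every optimal mechanism $M$:
\begin{equation}\label{eq:tight}
c\text{ minimizes }J,\qquad U=R_1(c),\qquad W=W_1(c),\qquad D=0.
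\end{equation}
Suppose $M$ is also standard. Then the agent starts as under $M(c)$. Since $c$ is
interior or equals $\caw$, every starting period that can occur has positive
probability. If some cutoff after such a start were below $\hi$, the first one
would be met with positive probability, giving $D>0$. So $M$ and $M(c)$ have the
same cutoffs and actions at every history, as well as the same rent $U$. Summing
\eqref{eq:step} over $t$ gives
\begin{equation}\label{eq:total}
\sum_{t=1}^Np_t(h_t)
=U+\sum_{t=1}^N\bigl[\gamma(h_{t-1})\,x_t(h_t)-A(\gamma(h_{t-1}))\bigr],
\end{equation}
so their payments agree as well. Thus $M=M(c)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:threshold}}

\begin{proof}
By the proof of Theorem~\ref{thm:main}, the always-working mechanism is optimal
exactly when $J(c)\ge A(\hi)$ for all $c$. For fixed $c$, $J(c)$ is affine and
nondecreasing in $\alpha$. So the set of $\alpha\ge\hi$ with this property is
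closed, and contains every number above any of its members. At an interior
minimizer, \eqref{eq:deriv} vanishes for $t=1$, which gives
$\alpha\le c_1+F(c_1)/f(c_1)\le\Gamma$. By Lemma~\ref{lem:min}, the set therefore
contains every $\alpha>\Gamma$. Hence it equals $[\hat\alpha,\infty)$ for some
$\hat\alpha\in[\hi,\Gamma]$. For $\hi\le\alpha<\hat\alpha$,
Theorem~\ref{thm:main} provides an optimal consecutive-working menu.
\end{proof}

\subsection{Proof of Proposition \ref{prop:all}}

\begin{proof}
Call a path \emph{admissible} if the construction in the proof of
Proposition~\ref{prop:bound} can produce it. The vector $c$ of every admissible
path has $c_1=\gamma(h_0)$ and satisfies \eqref{eq:tight}.

Let $h_{t-1}$ lie on an admissible path, with $c_t<\hi$. Suppose some report
above $c_t$ satisfied \eqref{eq:select} strictly. Choosing it would make the
second inequality in \eqref{eq:ineq} strict. As $c_1,\dots,c_{t-1}<\hi$, the
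resulting vector would have $W>W_1(c)$, contrary to \eqref{eq:tight}. So
$W(h_{t-1},\cdot)$ is nowhere below its mean on $(c_t,\hi]$, and thus equals that
mean almost everywhere. In other words, almost every shirking report continues an
admissible path.

By induction on $t$, the history $h_{\tau-1}$ almost surely lies on an admissible
path. Let $c$ be the vector of that path. The cutoff met in each period
$t\le\min\{\tau,N\}$ is $c_t$, and all later cutoffs almost surely equal $\hi$
because $D=0$. These are the cutoffs met under $M(c)$. Ties have probability
zero, so the actions agree almost surely. Since $U=R_1(c)$, the total payments
agree by \eqref{eq:total}.
\end{proof}

\end{appendices}

\begin{thebibliography}{9}

\bibitem[Ashlagi et~al.(2023)]{ashlagi2023}
Ashlagi, I., C.~Daskalakis, and N.~Haghpanah (2023).
``Sequential Mechanisms with Ex Post Individual Rationality.''
\emph{Operations Research}, 71. Earlier version: arXiv:1603.07229.

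\bibitem[Board(2011)]{board2011}
Board, S. (2011).
``Relational Contracts and the Value of Loyalty.''
\emph{American Economic Review}, 101, 3349--3367.

\bibitem[Lazear(1981)]{lazear1981}
Lazear, E.~P. (1981).
``Agency, Earnings Profiles, Productivity, and Hours Restrictions.''
\emph{American Economic Review}, 71, 606--620.

\bibitem[Liu(2025)]{liu2025}
Liu, Y. (2025).
``Dynamic Reward Design.'' arXiv:2511.19838.

\bibitem[Milgrom and Segal(2002)]{milgrom2002}
Milgrom, P., and I.~Segal (2002).
``Envelope Theorems for Arbitrary Choice Sets.''
\emph{Econometrica}, 70, 583--601.

\bibitem[Mirrokni et~al.(2016)]{mirrokni2016}
Mirrokni, V., R.~Paes Leme, P.~Tang, and S.~Zuo (2016).
``Optimal Dynamic Mechanisms with Ex-Post IR via Bank Accounts.''
arXiv:1605.08840.

\bibitem[Rochet(1985)]{rochet1985}
Rochet, J.-C. (1985).
``The Taxation Principle and Multi-Time Hamilton--Jacobi Equations.''
\emph{Journal of Mathematical Economics}, 14, 113--128.

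\bibitem[Spear and Srivastava(1987)]{spear1987}
Spear, S.~E., and S.~Srivastava (1987).
``On Repeated Moral Hazard with Discounting.''
\emph{Review of Economic Studies}, 54, 599--617.

\bibitem[Thomas and Worrall(1990)]{thomas1990}
Thomas, J., and T.~Worrall (1990).
``Income Fluctuation and Asymmetric Information: An Example of a Repeated
Principal-Agent Problem.''
\emph{Journal of Economic Theory}, 51, 367--390.

\end{thebibliography}

\end{document}
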